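\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\setenumerate{label=\textup{(\arabic*)},itemsep=3pt,topsep=3pt,leftmargin=2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Belt graphs and automorphism groups]{Belt graphs and automorphism groups of shifts of finite type}
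\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Roush proved in 1990 that the automorphism group of a full shift embeds in the automorphism group of every infinite irreducible shift of finite type. Whether the full shift can be replaced by an arbitrary irreducible shift of finite type is an open problem. We solve it affirmatively for every shift whose Perron eigenvalue is its only positive eigenvalue. This covers the golden mean shift, all $\beta$-shifts of finite type and all run-length-limited shifts, so their automorphism groups have exactly the same subgroups as that of a full shift. The proof uses conveyor belts that run at variable speed. We show that our spectral condition is also necessary for such belts, with any number of tracks, to form a full shift. Finally, with no spectral condition, we solve the problem up to flow equivalence. Consequently, the automorphism group of every infinite irreducible shift of finite type embeds in the mapping class group of every other one.
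\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\noindent
The bi-infinite paths in a finite directed graph form a shift of finite type, and the invertible cellular automata on this space form its automorphism group. These groups have been studied since the work of Hedlund~\cite{H} and of Boyle, Lind and Rudolph~\cite{BLR}. They are countable and very large, and a basic way to compare two of them is to ask whether one contains the other.

Kim and Roush~\cite{KR} proved that the automorphism group of a full shift embeds in that of any infinite irreducible shift of finite type. Their method is to fold a periodic point into two tracks running in opposite directions. It was developed further by Salo \cite{S1,S2}, and is now known as the conveyor belt construction. It is not known whether the automorphism group of \emph{every} infinite irreducible shift of finite type embeds in that of every other one; see \cite[Section~3]{BC}. By the Kim--Roush theorem, it would suffice to embed it in the automorphism group of one full shift. Here the method meets an obstacle. In a full shift, the two tracks can be joined wherever they stop. In a general graph, they can be joined only by a path between the right vertices, and this path has to be stored as well. To our knowledge, the problem was open even for the golden mean shift.

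Our main result, Theorem~\ref{thm:main}, gives the embedding for every irreducible graph whose adjacency matrix $A$ has only one positive eigenvalue. Our construction resembles the notion of a relation morphism of de Castro, D'Andrea and Hajac~\cite{CDH}. Such a morphism combines a length-preserving map of graphs with a map sending edges to paths, and it turns an edge into a \emph{sum of paths}. The first map corresponds to the clock of a belt and the second to its contents. The belt can then advance by different amounts at different times, and its transitions are counted by polynomials in $A$ instead of by $A$ itself. The unwanted eigenvalues can cancel in these polynomials. For the golden mean shift, the cancellation is the matrix identity
\[
AZA+A^2ZA^2=A\Tr(AZ)+A^2\Tr(A^2Z),
\]
and it makes the automorphism group act faithfully on the full shift with $18$ symbols.

We do not settle the problem for matrices with a second positive eigenvalue, but we prove two results about them. First, no belt construction in the sense of Section~\ref{sec:belts}, with any number of tracks and any speeds, gives a faithful action on a full shift in that case (Theorem~\ref{thm:sharp}). Second, for all graphs the embedding exists once the target is replaced by a suitable flow equivalent shift (Theorem~\ref{thm:flow}). Boyle and Chuysurichay~\cite{BC} embedded the automorphism group of a shift, modulo the shift map, in the mapping class group of any flow equivalent shift. Corollary~\ref{cor:mcg} embeds the whole automorphism group and needs no relation between the two shifts.

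Section~\ref{sec:prel} fixes notation and states the results we quote. In Section~\ref{sec:belts}, we construct belt graphs and let endomorphisms act on them. Section~\ref{sec:full} determines when a belt graph can present a full shift, and Section~\ref{sec:flow} treats flow equivalence. We close with examples and counterexamples in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs and shifts}

All graphs $E=(E^0,E^1,s,t)$ are finite and directed, and $\N=\{0,1,2,\ldots\}$. A path $x=e_1\cdots e_n$ satisfies $t(e_i)=s(e_{i+1})$ and has length $|x|=n$. Vertices are paths of length zero. The adjacency matrix $A_E$ has as its $(i,j)$ entry the number of edges from $i$ to $j$. We let it act on functions on $E^0$, viewed as column vectors.

The \emph{edge shift} $X_E$ is the space of bi-infinite paths in $E$ with the shift map $\sigma$. The edge shift of one vertex with $N$ loops is the \emph{full $N$-shift}. We write $\End(X_E)$ for the monoid of continuous self-maps of $X_E$ commuting with $\sigma$, and $\Aut(X_E)$ for its group of units. Every $f\in\End(X_E)$ has a \emph{radius} $r$, meaning that $f(x)_0$ depends only on $x_{-r}\cdots x_r$~\cite{H}.

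A graph is \emph{irreducible} if any two vertices are joined, in both directions, by paths of positive length. It is then \emph{nontrivial} if it is not a single cycle. Up to conjugacy, the infinite irreducible shifts of finite type are the edge shifts of the nontrivial irreducible graphs~\cite{LM}. For such a graph, the spectral radius $\lambda$ of $A_E$ is an algebraically simple eigenvalue with positive left and right eigenvectors. It is called the \emph{Perron eigenvalue}.

\begin{definition}
A nontrivial irreducible graph $E$ satisfies \emph{Condition}~(P) if the Perron eigenvalue is the only eigenvalue of $A_E$ in $(0,\infty)$.
\end{definition}

The number $\Tr(A_E^n)$ counts the fixed points of $\sigma^n$. Hence the nonzero eigenvalues of $A_E$, with their multiplicities, depend only on the conjugacy class of $X_E$, and so does Condition~(P).

\subsection{Relation morphisms}\label{sec:rel}

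Following~\cite[Section~3]{CDH}, a \emph{relation morphism} $R\colon E\to F$ is a set of pairs $(x,y)$, with $x$ a path in $E$ and $y$ a path in $F$, such that $x$ is a vertex whenever $y$ is, and such that the sources and the targets of related paths are again related. Its \emph{relation graph} $G_R$ has the pairs $(x,y)\in R$ with $y\in F^0$ as vertices and those with $y\in F^1$ as edges. The projection $G_R\to F$ sends edges to edges, whereas the projection $G_R\to E$ sends edges to paths.

Consider the following instance. Let $\Gamma$ be a graph, let $\ell$ assign a positive integer to each of its edges, and extend $\ell$ additively to paths. Then
\begin{equation}\label{eq:Rl}
R_\ell:=\{(x,\omega)\mid |x|=\ell(\omega)\}
\end{equation}
is a relation morphism $E\to\Gamma$. The edges of its relation graph that lie over an edge $\gamma$ are counted by the matrix $A_E^{\ell(\gamma)}$. This is the numerical form of the rule in \cite[Section~4]{CDH} that sends an edge to the sum of the paths related to it.

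\subsection{Known embeddings and invariants}

We use the next five results without proof. Recall that two shifts are \emph{flow equivalent} if there is a homeomorphism between their mapping tori that takes flow lines to flow lines and preserves their direction. The \emph{mapping class group} $\mathcal{M}(X)$ is the group of self-equivalences of $X$ in this sense, modulo isotopy.

\begin{theorem}[\cite{W}, {\cite[Section~7.2]{LM}}]\label{thm:W}
If $A_E=RS$ and $A_F=SR$ for rectangular matrices $R,S$ over $\N$, then $X_E$ and $X_F$ are conjugate.
\end{theorem}

\begin{theorem}[\cite{KR}]\label{thm:KR}
If $F$ is nontrivial and irreducible, then the automorphism group of every full shift embeds in $\Aut(X_F)$.
\end{theorem}

\begin{theorem}[\cite{K}]\label{thm:K}
Let $X$ be an irreducible sofic shift, and let $E$ be the graph underlying its right Fischer cover. Every automorphism of $X$ lifts to a unique automorphism of $X_E$. In particular, $\Aut(X)$ embeds in $\Aut(X_E)$.
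\end{theorem}

\begin{theorem}[\cite{F}]\label{thm:F}
If $E$ and $F$ are nontrivial and irreducible, $\coker(I-A_E)\cong\coker(I-A_F)$ over $\Z$, and $\det(I-A_E)=\det(I-A_F)$, then $X_E$ and $X_F$ are flow equivalent.
\end{theorem}

\begin{theorem}[\cite{BC}]\label{thm:BC}
If $E$ and $F$ are nontrivial and irreducible and $X_E$ is flow equivalent to $X_F$, then $\Aut(X_E)/\langle\sigma\rangle$ embeds in $\mathcal{M}(X_F)$.
\end{theorem}

\section{Belt graphs}\label{sec:belts}
\noindent
From now on, $E$ is a nontrivial irreducible graph with $n$ vertices, adjacency matrix $A$ and Perron eigenvalue $\lambda$.

\subsection{Templates}

A template prescribes how tracks are laid out, how they turn, and how fast they run.

\begin{definition}
A \emph{template} is a graph $\Gamma$ together with the following data:
\begin{enumerate}
\item for each vertex $\alpha$, two disjoint finite sets $\alpha^+$ and $\alpha^-$, possibly empty, of \emph{right-going} and \emph{left-going tracks};
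\item for each edge $\gamma$ from $\alpha$ to $\beta$, a bijection
\[
\pi_\gamma\colon\alpha^+\sqcup\beta^-\longrightarrow\alpha^-\sqcup\beta^+
\]
and a positive integer $\ell_\gamma(a)$ for every $a\in\alpha^+\sqcup\beta^-$.
\end{enumerate}
In (2), the tracks at the source and at the target of $\gamma$ are regarded as different even if $\alpha=\beta$. We call $(a,\pi_\gamma(a))$ an \emph{arc} of $\gamma$, running from $a$ to $\pi_\gamma(a)$, and $\ell_\gamma(a)$ its \emph{length}.
\end{definition}

One should picture $\gamma$ as a box with $\alpha$ on its left side and $\beta$ on its right side. Each arc either crosses the box or turns back. We now fill the arcs with paths of $E$.

\begin{definition}
The \emph{belt graph} $E^\Gamma$ has as vertices the pairs $(\alpha,c)$, where $\alpha\in\Gamma^0$ and $c\colon\alpha^+\sqcup\alpha^-\to E^0$. An edge of $E^\Gamma$ is an edge $\gamma$ from $\alpha$ to $\beta$ together with a family of paths $x_a$ in $E$, indexed by $a\in\alpha^+\sqcup\beta^-$, such that $|x_a|=\ell_\gamma(a)$. Assigning $s(x_a)$ to the track $a$ and $t(x_a)$ to the track $\pi_\gamma(a)$ defines a function $c$ on the tracks of $\alpha$ and a function $c'$ on the tracks of $\beta$. The edge runs from $(\alpha,c)$ to $(\beta,c')$.
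\end{definition}

If every vertex carries a single right-going track, then $E^\Gamma$ is the relation graph of~\eqref{eq:Rl}. In general, every arc carries one copy of that relation. Forgetting the paths gives a length-preserving map $E^\Gamma\to\Gamma$, and we call the image in $X_\Gamma$ of a point of $X_{E^\Gamma}$ its \emph{shape}.

\subsection{The action of endomorphisms}

Fix $\omega\in X_\Gamma$. A \emph{slot} of $\omega$ is a triple $(m,a,k)$, where $m\in\Z$, $a$ is an arc of $\omega_m$, and $k$ lies between $1$ and the length of $a$. We call $m$ the \emph{time} of the slot and write $D(\omega)$ for the set of all slots.

Every slot has a successor. Inside an arc, it is the next slot of that arc. The last slot of an arc of $\omega_m$ is followed by the first slot of the arc that begins at the track where this one ends. That arc belongs to $\omega_{m+1}$ if the track is right-going, and to $\omega_{m-1}$ if it is left-going. Since all $\pi_\gamma$ are bijections and all lengths are positive, the successor map $\tau$ is a permutation of $D(\omega)$ that changes the time by at most one. The orbits of $\tau$ are the \emph{belts} of $\omega$, and of any point of shape $\omega$.

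\begin{lemma}\label{lem:fibre}
The points $y\in X_{E^\Gamma}$ of shape $\omega$ correspond bijectively to the maps $\hat y\colon D(\omega)\to X_E$ satisfying $\hat y\circ\tau=\sigma\circ\hat y$.
\end{lemma}

\begin{proof}
A sequence of edges of $E^\Gamma$ lying over $\omega$ is a labelling $y\colon D(\omega)\to E^1$ that is a path along every arc. Two consecutive edges of the sequence are composable if and only if, at each track between them, the arc ending there and the arc beginning there give the same vertex of $E$. So the points of shape $\omega$ are the labellings with $t(y(d))=s(y(\tau d))$ for all $d$. The bijection is $\hat y(d):=(y(\tau^kd))_{k\in\Z}$, with inverse $y(d)=\hat y(d)_0$.
\end{proof}

For $f\in\End(X_E)$ and $y\in X_{E^\Gamma}$, let $f^\Gamma(y)$ be the point with the same shape as $y$ that corresponds to $f\circ\hat y$.

\begin{proposition}\label{prop:action}
The assignment $f\mapsto f^\Gamma$ is a homomorphism of monoids $\End(X_E)\to\End(X_{E^\Gamma})$, so it maps $\Aut(X_E)$ to $\Aut(X_{E^\Gamma})$. It is injective if some point of $X_{E^\Gamma}$ has an infinite belt.
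\end{proposition}

\begin{proof}
The map $f\circ\hat y$ intertwines $\tau$ and $\sigma$, so $f^\Gamma$ is well defined. It commutes with the shift by construction. If $f$ has radius $r$, then the new label of a slot $d$ depends only on the labels of $\tau^{-r}d,\ldots,\tau^rd$. The times of these slots differ from the time of $d$ by at most $r$, so $f^\Gamma$ has radius $r$ too. Composition of maps gives $(fg)^\Gamma=f^\Gamma g^\Gamma$ and $\mathrm{id}^\Gamma=\mathrm{id}$.

Now let $d$ be a slot on an infinite belt of $y$. By Lemma~\ref{lem:fibre}, we may relabel this belt, and no other, so that $\hat y(d)$ becomes any prescribed $x\in X_E$. Then $f(x)$ can be read from $f^\Gamma(y)$, so $f^\Gamma$ determines $f$.
\end{proof}

\subsection{Two tracks}

Call a vertex of a template \emph{double} if it has one right-going and one left-going track. An edge between double vertices is of one of two kinds. In a \emph{through edge of type $(p,q)$}, both arcs cross the box, the right-going one having length $p$ and the left-going one length $q$. In a \emph{cut of type $(p,q)$}, both arcs turn back, the one at the source having length $p$ and the one at the target length $q$.

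The vertices of $E^\Gamma$ over a double vertex are the pairs $(i,j)\in E^0\times E^0$, where $i$ sits on the right-going track and $j$ on the left-going one. Functions on them are therefore $n\times n$ matrices $Z$.

\begin{lemma}\label{lem:ops}
A through edge and a cut of type $(p,q)$ contribute to the adjacency matrix of $E^\Gamma$ the operators
\[
Z\longmapsto A^pZA^q\qquad\text{and}\qquad Z\longmapsto A^p\Tr(A^qZ),
\]
respectively. If $\Gamma$ has a loop that is a through edge, then some point of $X_{E^\Gamma}$ has an infinite belt.
\end{lemma}

\begin{proof}
The number of edges from $(i,j)$ to $(i',j')$ is $(A^p)_{ii'}(A^q)_{j'j}$ over the through edge and $(A^p)_{ij}(A^q)_{j'i'}$ over the cut. Multiplying by $Z_{i'j'}$ and summing over $i',j'$ gives the two formulas. If $\gamma$ is a through loop, then the shape $\cdots\gamma\gamma\gamma\cdots$ has exactly two belts. Both are infinite, so they can be labelled by arbitrary points of $X_E$.
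\end{proof}

\section{Full shifts}\label{sec:full}

\subsection{The embedding theorem}

Our plan is to trade through edges for cuts without changing the adjacency matrix. The first step is a form of the classical fact that a real polynomial without positive roots divides a polynomial with nonnegative coefficients~\cite{M}.

\begin{lemma}\label{lem:poly}
If $E$ satisfies Condition~\textup{(P)}, then there is a nonzero polynomial $g$ with nonnegative real coefficients such that $g(0)=0$ and $g(A)$ has rank at most one.
\end{lemma}

\begin{proof}
Let $\mu\neq\lambda$ be a complex eigenvalue of $A$. Either $\mu=0$, or its argument $\theta\in(-\pi,\pi]$ is nonzero. In the first case put $k=1$. In the second, let $k\geq1$ be minimal with $k|\theta|\geq\pi/2$, so that $k|\theta|\leq\pi$. In both cases $\operatorname{Re}\mu^k\leq0$. Hence
\[
g_\mu(x):=x^{2k}-2\operatorname{Re}(\mu^k)\,x^k+|\mu|^{2k}
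\]
has nonnegative coefficients and vanishes at $\mu$. Put $g(x):=x\prod_\mu g_\mu(x)$, the product being over the eigenvalues $\mu\neq\lambda$ with multiplicity. As $\lambda$ is simple, the characteristic polynomial of $A$ divides $(x-\lambda)g(x)$. Thus $(A-\lambda I)g(A)=0$, and all columns of $g(A)$ lie in the one-dimensional $\lambda$-eigenspace.
\end{proof}

When $\lambda$ is irrational, $g$ cannot be chosen with rational coefficients. The second track removes this difficulty, because it lets us replace the rank condition by a linear one.

\begin{lemma}\label{lem:identity}
If $E$ satisfies Condition~\textup{(P)}, then there are $d\geq1$ and numbers $c_{pq}\in\N$, $1\leq p,q\leq d$, not all zero, such that
\begin{equation}\label{eq:identity}
\sum_{p,q=1}^d c_{pq}\,A^pZA^q=\sum_{p,q=1}^d c_{pq}\,A^p\Tr(A^qZ)\qquad\text{for all }Z\in M_n(\R).
\end{equation}
\end{lemma}

\begin{proof}
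Let $g(x)=\sum_{p=1}^dg_px^p$ be as in Lemma~\ref{lem:poly}. Every matrix $Q$ of rank at most one satisfies $QZQ=Q\Tr(QZ)$. Taking $Q=g(A)$, we see that the real numbers $c_{pq}=g_pg_q$ solve~\eqref{eq:identity}.

Let $S:=\{(p,q)\mid g_pg_q>0\}$, and let $L$ be the space of real solutions of \eqref{eq:identity} that vanish outside $S$. It is defined by linear equations with integer coefficients, so its rational points are dense in it. The solutions that are strictly positive on $S$ form a nonempty open subset of $L$. Choose a rational one and clear denominators.
\end{proof}

This identity is all that is needed to assemble a full shift.

\begin{proposition}\label{prop:full}
If $E$ satisfies Condition~\textup{(P)}, then there is a template $\Gamma$, with a single double vertex, such that $X_{E^\Gamma}$ is conjugate to a full shift and $f\mapsto f^\Gamma$ is injective on $\End(X_E)$.
\end{proposition}

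\begin{proof}
Take $c_{pq}$ from Lemma~\ref{lem:identity}, and put $m:=\max c_{pq}$ and $U:=A+\cdots+A^d$. For each $(p,q)$ with $1\leq p,q\leq d$, give $\Gamma$ exactly $c_{pq}$ through loops and $m-c_{pq}$ cut loops of type $(p,q)$. By Lemma~\ref{lem:ops} and~\eqref{eq:identity}, the adjacency matrix of $E^\Gamma$ is the operator
\[
Z\longmapsto\sum_{p,q}c_{pq}A^pZA^q+\sum_{p,q}(m-c_{pq})A^p\Tr(A^qZ)=m\,U\Tr(UZ).
\]
Its entry at $\big((i,j),(i',j')\big)$ is $m\,U_{ij}U_{j'i'}$, so it is the product of a column and a row over $\N$. Their product in the opposite order is the number $N:=m\Tr(U^2)$. By Theorem~\ref{thm:W}, $X_{E^\Gamma}$ is conjugate to the full $N$-shift. Since some $c_{pq}$ is nonzero, $\Gamma$ has a through loop, and injectivity follows from Lemma~\ref{lem:ops} and Proposition~\ref{prop:action}.
\end{proof}

We arrive at our main theorem.

\begin{theorem}\label{thm:main}
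Let $E$ be a nontrivial irreducible graph whose adjacency matrix has only one positive eigenvalue. Then the monoid $\End(X_E)$ embeds in the endomorphism monoid of a full shift, and the group $\Aut(X_E)$ embeds in $\Aut(X_F)$ for every nontrivial irreducible graph $F$.
\end{theorem}

\begin{proof}
The first claim is contained in Proposition~\ref{prop:full}. Restricting to units embeds $\Aut(X_E)$ in the automorphism group of a full shift, which embeds in $\Aut(X_F)$ by Theorem~\ref{thm:KR}.
\end{proof}

Applying Theorem~\ref{thm:KR} once more, now with target $X_E$, gives:

\begin{corollary}\label{cor:same}
If $E$ satisfies Condition~\textup{(P)}, then a group embeds in $\Aut(X_E)$ if and only if it embeds in the automorphism group of the full $2$-shift.
\end{corollary}

Results about the class of all subgroups therefore transfer from full shifts. For instance, the class of groups embeddable in $\Aut(X_E)$ is closed under direct and free products by~\cite{S1}. By~\cite{S2}, one finitely generated subgroup of $\Aut(X_E)$ contains a copy of every other one. Theorem~\ref{thm:K} carries the embedding beyond finite type:

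\begin{corollary}\label{cor:sofic}
Let $X$ be an infinite irreducible sofic shift whose right Fischer cover satisfies Condition~\textup{(P)}. Then $\Aut(X)$ embeds in $\Aut(X_F)$ for every nontrivial irreducible graph $F$.
\end{corollary}

\subsection{Necessity of the spectral condition}

We now show that neither more tracks nor larger templates can weaken Condition~(P). We begin by locating an infinite belt in a periodic point.

\begin{lemma}\label{lem:periodic}
Let $\Gamma$ be a template such that $f\mapsto f^\Gamma$ is injective on $\Aut(X_E)$. Then some periodic point of $X_{E^\Gamma}$ has an infinite belt.
\end{lemma}

\begin{proof}
Along a finite path in $E^\Gamma$, the arcs join up into \emph{strings}. Some strings are closed. The others define a bijection between tracks at the two ends of the path, which we call its \emph{pattern}. The pattern of a concatenation is determined by the patterns of its factors. Call a path \emph{traversed} if some string joins its two ends. Subpaths of a traversed path are traversed.

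Suppose that traversed paths have bounded length. Then the times of the slots in a belt lie in an interval of bounded length, so there is a $K$ such that every belt of every point has at most $K$ slots. All values of every $\hat y$ then have period at most $K$, so $(\sigma^{K!})^\Gamma$ is the identity. This contradicts injectivity, because $\sigma$ has infinite order on $X_E$.

So there are arbitrarily long traversed paths. In such a path, colour each subpath of positive length by its source, its target and its pattern. There are finitely many colours. By Ramsey's theorem, a long enough path contains a subpath $zz'$ such that $z$, $z'$ and $zz'$ have the same colour. Then $z$ is closed, and all its powers have the same pattern as $z$. In particular, they are all traversed, so the belts of the periodic point $\cdots zzz\cdots$ have no common bound on their size. But this point has only finitely many belts up to translation by $|z|$. Hence one of them is infinite.
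\end{proof}

A second positive eigenvalue of $A$ can be transported along this belt.

\begin{theorem}\label{thm:sharp}
For a nontrivial irreducible graph $E$, the following are equivalent:
\begin{enumerate}
\item $E$ satisfies Condition~\textup{(P)};
\item there is a template $\Gamma$ such that $X_{E^\Gamma}$ is conjugate to a full shift and $f\mapsto f^\Gamma$ is injective on $\Aut(X_E)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:full}. Assume (2), let $Y$ be the adjacency matrix of $E^\Gamma$, and suppose that $A$ has an eigenvalue $\mu$ with $0<\mu<\lambda$.

Let $y=\cdots zzz\cdots$ be given by Lemma~\ref{lem:periodic}, and let $\alpha$ be the vertex of $\Gamma$ under the source of $z$. There are finitely many slots up to translation by $|z|$, so each infinite belt of $y$ is invariant under a nonzero translation. It therefore runs from time $-\infty$ to $+\infty$, or from $+\infty$ to $-\infty$. Let $m^+$ and $m^-$ be the numbers of belts of these two kinds. Both are finite, since each such belt passes through a track of $\alpha$ between times $-1$ and $0$. We assume that $m^+\geq1$. Otherwise $m^-\geq1$, and the same proof applies with the roles of left and right eigenvectors exchanged.

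Choose a nonzero real column $\xi$ and a positive row $\eta$ with $A\xi=\mu\xi$ and $\eta A=\lambda\eta$. Then $\eta\xi=0$. Choose a row $\xi^*$ with $\xi^*\xi=1$ and a nonnegative column $\eta^*$ with $\eta\eta^*=1$.

Cut the belts of $y$ between times $-1$ and $0$. To the right of the cut, the pieces that touch it are of three kinds: finite pieces from $\alpha^+$ to $\alpha^-$, exactly $m^+$ infinite pieces beginning in $\alpha^+$, and exactly $m^-$ infinite pieces ending in $\alpha^-$. For $c\colon\alpha^+\sqcup\alpha^-\to E^0$, let $v(c)$ be the product of the following factors:
\begin{itemize}
\item $(A^k)_{c(a)c(b)}$ for each finite piece from $a$ to $b$ with $k$ slots;
\item $\xi_{c(a)}$ for each infinite piece beginning at $a$;
\item $\eta_{c(b)}$ for each infinite piece ending at $b$.
\end{itemize}
Define $w(c)$ in the same way from the pieces to the left of the cut, using $\xi^*$ for the $m^+$ infinite pieces ending in $\alpha^+$ and $\eta^*$ for the $m^-$ infinite pieces beginning in $\alpha^-$. For $r\geq1$, put
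\[
a_r:=\sum_{c,c'}w(c)\,(Y^r)_{(\alpha,c),(\alpha,c')}\,v(c')=\sum_\omega a(\omega).
\]
Here $\omega$ runs over the closed paths of length $r$ at $\alpha$ in $\Gamma$, and $a(\omega)$ is the contribution of the paths of $E^\Gamma$ lying over $\omega$.

To compute $a(\omega)$, join the arcs of $\omega$ to the pieces defining $w$ on the left and to those defining $v$ on the right. We get closed strings and open strings, and $a(\omega)$ is the product of their values. A closed string of length $k$ has the value $\Tr(A^k)\geq0$. An open string of length $k$, not counting the slots of the infinite pieces, has one of the values
\[
\xi^*A^k\xi=\mu^k,\qquad\eta A^k\eta^*=\lambda^k,\qquad\eta A^k\xi=0,\qquad\xi^*A^k\eta^*.
\]
There are equally many ends marked $\eta$ and $\eta^*$. So a string of the fourth kind occurs only together with one of the third kind, and thus $a(\omega)\geq0$. If $a(\omega)>0$, then there are $m^+\geq1$ strings of the first kind. Each of them crosses all of $\omega$, and so has length at least $r$.

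Define $b_r=\sum_\omega b(\omega)$ in the same way, with $\xi$ replaced by a positive right $\lambda$-eigenvector $\rho$ and $\xi^*$ replaced by a nonnegative row $\rho^*$ such that $\rho^*\rho=1$. Then $b(\omega)\geq0$ for all $\omega$, and the previous paragraph gives $a(\omega)\leq(\mu/\lambda)^rb(\omega)$. Therefore
\begin{equation}\label{eq:ab}
0\leq a_r\leq(\mu/\lambda)^r\,b_r.
\end{equation}

If $\omega$ lies under a power of $z$, then the strings are belts of $y$. The open ones are of the first two kinds. The closed ones are labelled in $y$ by closed paths of $E$, so their values are positive. Hence $a_r>0$ whenever $|z|$ divides $r$.

Finally, let $X_{E^\Gamma}$ be conjugate to the full $N$-shift. Then $N$ is the only nonzero eigenvalue of $Y$, and it is simple. So there are constants $a,b$ with $a_r=aN^r$ and $b_r=bN^r$ for all large $r$. We have just seen that $a>0$, whereas \eqref{eq:ab} gives $a\leq(\mu/\lambda)^rb$ for all large $r$. This is a contradiction.
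\end{proof}

\section{Flow equivalence and mapping class groups}\label{sec:flow}
\noindent
To obtain a full shift, we had to cancel eigenvalues. To control the flow equivalence class, it is enough to make one determinant a unit, and this can be done for every graph.

\subsection{A unimodular family of through edges}

Let $T$ be the operator $Z\mapsto AZA$ on $M_n(\Z)$. By Lemma~\ref{lem:ops}, a through edge of type $(k,k)$ contributes $T^k$.

\begin{lemma}\label{lem:unimodular}
There are nonzero polynomials $p,q,r\in x\N[x]$ such that the block matrix
\[
P:=\begin{pmatrix}p(T)&q(T)\\ r(T)&p(T)\end{pmatrix}
\]
satisfies $\det(I-P)=1$.
\end{lemma}

\begin{proof}
Write the characteristic polynomial of $T$ as $x^b(c_0-xh(x))$, with $c_0\in\Z\setminus\{0\}$ and $h\in\Z[x]$. With $a:=\max(b,1)$, we have $c_0T^a=T^{a+1}h(T)$. Applying this relation $a+1$ times, and changing signs if necessary, we get an integer $C>0$ and $g\in\Z[x]$ such that
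\[
CT^a=T^{2a+1}g(T).
\]
Choose $q_0\in\N[x]$ such that $C^2q_0-2g$ is a nonzero element of $\N[x]$ and $q_0\neq0$, and put
\[
q:=xq_0,\qquad p:=Cx^aq,\qquad r:=x^{2a+1}(C^2q_0-2g).
\]
Then $r(T)=CT^a(p(T)-2I)$, so $q(T)r(T)=p(T)(p(T)-2I)$. The four blocks of $I-P$ commute, whence
\[
\det(I-P)=\det\big((I-p(T))^2-q(T)r(T)\big)=\det I=1.\qedhere
\]
\end{proof}

\subsection{The embedding up to flow equivalence}

It remains to attach these through edges to a presentation of the target.

\begin{theorem}\label{thm:flow}
Let $E$ and $F$ be arbitrary nontrivial irreducible graphs. Then there is a nontrivial irreducible graph $F'$ such that $X_{F'}$ is flow equivalent to $X_F$ and $\Aut(X_E)$ is isomorphic to a subgroup of $\Aut(X_{F'})$ that intersects $\langle\sigma\rangle$ trivially.
\end{theorem}

\begin{proof}
We build a template $\Gamma$ and take $F':=E^\Gamma$. Start with two double vertices. Join them by through edges of types $(k,k)$, with multiplicities given by the coefficients of $x^k$ in the entries of $\left(\begin{smallmatrix}p&q\\ r&p\end{smallmatrix}\right)$, where $p,q,r$ come from Lemma~\ref{lem:unimodular}. These edges contribute the matrix $P$.

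Next, add a vertex $w$ without tracks. For each double vertex $\alpha$ and each $k=1,\ldots,n$, add one edge from $\alpha$ to $w$ and one edge from $w$ to $\alpha$, each having a single arc of length $k$. In the belt graph, these edges are counted by a column $u$ and a row $u'$. All entries of $u$ and $u'$ are positive, because all entries of $A+\cdots+A^n$ are. Since $(I-P)^{-1}$ is an integer matrix,
\[
\kappa:=u'(I-P)^{-1}u
\]
is an integer.

Let $\one$ be the column of ones indexed by $F^0$, and choose an integer $m\geq1$ with $2m^2\geq\kappa$. Put
\[
B:=\begin{pmatrix}A_F+2m^2\one\one^{t}&m\one&m\one\\ m\one^{t}&2&0\\ m\one^{t}&0&2\end{pmatrix}.
\]
The lower right $2\times2$ block of $I-B$ is $-I_2$, and its Schur complement is $I-A_F$. So $I-B$ has the same cokernel and determinant as $I-A_F$. Identify $w$ with a vertex of $F$, and let $D$ be obtained from $B$ by subtracting $\kappa$ from the entry $B_{ww}$. Then $D$ is the adjacency matrix of a nontrivial irreducible graph. Complete $\Gamma$ by attaching this graph at $w$, with no tracks at its vertices.

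The belt graph $F'$ contains the graph of $D$, and each of its other vertices has edges to and from $w$. So $F'$ is nontrivial and irreducible. The Schur complement of the block $I-P$ in $I-A_{F'}$ is obtained from $I-D$ by subtracting $\kappa$ from its $(w,w)$ entry, so it equals $I-B$. As $\det(I-P)=1$, the matrices $I-A_{F'}$ and $I-B$ have the same cokernel and determinant. By Theorem~\ref{thm:F}, $X_{F'}$ is flow equivalent to $X_F$.

Since $p\neq0$, the template has a through loop, so $f\mapsto f^\Gamma$ is injective by Lemma~\ref{lem:ops} and Proposition~\ref{prop:action}. Every $f^\Gamma$ fixes all bi-infinite paths in the graph of $D$, because they have no slots. Some of these paths are not periodic, so $f^\Gamma$ is never a nonzero power of $\sigma$.
\end{proof}

Together with Theorem~\ref{thm:BC}, this yields:

\begin{corollary}\label{cor:mcg}
For all nontrivial irreducible graphs $E$ and $F$, the group $\Aut(X_E)$ embeds in the mapping class group $\mathcal{M}(X_F)$.
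\end{corollary}

\section{Examples and counterexamples}\label{sec:ex}
\noindent
We start with the case announced in the introduction, where the whole construction can be checked by hand.

\begin{example}\label{ex:golden}
The golden mean shift is presented by $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, whose eigenvalues are $\varphi=(1+\sqrt5)/2$ and $-1/\varphi$. We have
\[
AZA+A^2ZA^2=A\Tr(AZ)+A^2\Tr(A^2Z).
\]
Indeed, at the matrix units $e_{11},e_{12},e_{21},e_{22}$, both sides take the values $A+2A^2$, $A+A^2$, $A+A^2$, $A^2$. The template of Proposition~\ref{prop:full} thus has four loops: through edges of types $(1,1)$ and $(2,2)$, and cuts of types $(1,2)$ and $(2,1)$. Here $U=A+A^2=A^3$, and the belt graph has the adjacency matrix
\[
\begin{pmatrix}3\\2\\2\\1\end{pmatrix}\begin{pmatrix}3&2&2&1\end{pmatrix}.
\]
So the automorphism group of the golden mean shift acts faithfully on the full $18$-shift. The right Fischer cover of the even shift has the same underlying graph, so the same holds for the even shift by Theorem~\ref{thm:K}.
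\end{example}

The next example shows that the variable speeds are essential to this construction.

\begin{example}
Keep the golden mean matrix $A$. Take a template with one double vertex, arbitrary cuts, and $c\geq1$ through loops, all of the same type $(p,q)$. Let $A\xi=\varphi\xi$ and $\eta A=-\varphi^{-1}\eta$, with $\xi,\eta\neq0$. Since $\eta\xi=0$, every cut annihilates the matrix $Z=\xi\eta$. Hence $Z$ is an eigenvector of the belt graph with the nonzero eigenvalue $c\,\varphi^p(-\varphi)^{-q}$. The through loops alone already have spectral radius $c\,\varphi^{p+q}$, which is larger in modulus. So there are at least two nonzero eigenvalues, and the belt graph does not present a full shift.
\end{example}

Condition~(P) holds for several standard families.

\begin{example}
Suppose that some vertex of $E$ lies on every cycle, and let $a_k$ be the number of first-return paths of length $k$ at this vertex. Then
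\[
\det(I-tA)=1-\sum_{k\geq1}a_kt^k
\]
is strictly decreasing for $t>0$, so Condition~(P) holds. A $\beta$-shift of finite type, with $d_1\cdots d_m$ the $\beta$-expansion of $1$, is presented by such a graph: take vertices $1,\ldots,m$, one edge from $i$ to $i+1$ for $i<m$, and $d_i$ edges from $i$ to $1$. The infinite run-length-limited shifts $X(d,k)$ also have such presentations, with $\det(I-tA)=1-t^{d+1}-\cdots-t^{k+1}$ for finite $k$, and $\det(I-tA)=1-t-t^{d+1}$ for $k=\infty$. Theorem~\ref{thm:main} and Corollary~\ref{cor:same} apply to all these shifts.
\end{example}

For an integral Perron eigenvalue, one track can be enough.

\begin{example}
The proper colourings of $\Z$ with $q\geq3$ colours form the shift presented by $A=J-I$, where $J$ is the $q\times q$ matrix of ones. Take one vertex with a single right-going track and two loops, of lengths $1$ and $2$. The belt graph is then the relation graph of~\eqref{eq:Rl}, and its adjacency matrix is $A+A^2=(q-1)J$. Hence the automorphism group of this shift acts faithfully on the full shift with $q(q-1)$ symbols.
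\end{example}

Our last example marks the case that remains open.

\begin{example}
The square of the golden mean shift is presented by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, which has the two positive eigenvalues $\varphi^{2}$ and $\varphi^{-2}$. By Theorem~\ref{thm:sharp}, no template makes its automorphism group act faithfully on a full shift. This group contains the one in Example~\ref{ex:golden}. By Theorem~\ref{thm:flow}, it embeds in the automorphism group of a shift flow equivalent to the full $2$-shift. We do not know whether it embeds in the automorphism group of the full $2$-shift itself.
\end{example}

\end{document}
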